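\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Maximal and maximum matchings]{The number of maximal and maximum matchings in trees and connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heuberger and Wagner characterised the trees of order $n$ with the largest number of maximum matchings. We extend their theorem in two directions. First, we determine for every $n$ the trees with the largest number of \emph{maximal} matchings, which solves a problem studied by G\'orska and Skupie\'n. The trees of Heuberger and Wagner remain optimal unless $n\equiv2\pmod 7$ and $n\ge65$; in that case a new family takes over. Second, we show that both sharp bounds hold for all connected graphs with $n-1$ edges, and that only trees attain them if $n\notin\{4,6\}$.
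\end{abstract}
\maketitle

\section{Introduction and statement of main results}

A classical type of extremal problem asks how many substructures of a given kind a graph can contain, and which graphs contain that many. For maximal independent sets, complete answers are known for arbitrary graphs \cite{MM}, for connected graphs \cite{GGG} and for trees \cite{Sagan,Wilf}. The corresponding questions for matchings are more delicate, even for trees.

All graphs in this paper are finite and simple. We write $m(G)$ for the number of maximum matchings of $G$ (those of largest cardinality) and $\Psi(G)$ for the number of maximal matchings (with respect to inclusion), so that $m(G)\le\Psi(G)$. Set
\[
\lambda=\tfrac12(11+\sqrt{85})\approx10.109772,\qquad \alpha=\lambda^{1/7}\approx1.391664 .
\]
G\'orska and Skupie\'n \cite{GS} found the trees of order $n\le19$ that maximise $\Psi$, and showed that the maximum is $\Omega(1.39097^n)$ and $O(1.395337^n)$. Heuberger and Wagner \cite{HW} determined the trees $T_n^*$ that maximise $m$ for every $n$ and proved that $m(T_n^*)\sim c_{n\bmod7}\,\alpha^n$, with the constants of Table~\ref{tab:const}. Wagner conjectured that maximal matchings have the same growth rate $\alpha$. Rosenfeld \cite[Proposition~24]{Ros} confirmed this with a computer-assisted method that builds on work of Rote \cite{Rote}. The minimum of $\Psi$ over trees is known as well \cite{CMSWY,SLD}. As far as we know, the exact maximum of $\Psi$, the trees attaining it and the asymptotic constants have remained open. Our first result determines all three.

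\begin{theorem}\label{thm:trees}
For $n\ne6$, exactly one tree $T_n$ of order $n$ maximises $\Psi$; for $n=6$ there are three. We have $T_n=T_n^*$ unless $n\equiv2\pmod7$ and $n\ge65$, in which case $T_n$ is the tree $U_n$ defined in \eqref{eq:U}. Moreover, $\Psi(T_n)\sim c'_{n\bmod 7}\,\alpha^n$ with the constants of Table~\ref{tab:const}, where $\theta\approx0.99746$ is given by \eqref{eq:theta}.
\end{theorem}

\begin{table}[htbp]
\[
\begin{array}{c|ccccccc}
j&0&1&2&3&4&5&6\\\hline
c_j\approx&0.79262&0.78795&0.78308&0.78843&0.79028&0.78551&0.78427\\\hline
c_j'=&c_0&c_1&c_0\theta^3&c_0\theta&c_4&c_5&c_0\theta^2\\
c_j'\approx&0.79262&0.78795&0.78660&0.79061&0.79028&0.78551&0.78860
\end{array}
\]
\caption{Asymptotic constants for maximum ($c_j$) and maximal ($c_j'$) matchings.}\label{tab:const}
\end{table}

Our second result removes the hypothesis that the graph is acyclic, both from the theorem of Heuberger and Wagner and from Theorem~\ref{thm:trees}.

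\begin{theorem}\label{thm:graphs}
Every connected graph $G$ with $n-1$ edges satisfies
\[
m(G)\le m(T_n^*)\qquad\text{and}\qquad\Psi(G)\le\Psi(T_n).
\]
If $n\notin\{4,6\}$, then equality in either bound implies that $G$ is a tree.
\end{theorem}

The cycles of lengths $3$ and $5$ show that the two exceptions are necessary. Connectedness cannot be dropped, since disjoint copies of $K_{1,3}$ give a factor $3^{1/3}>\alpha$ per edge.

Section~\ref{sec:desc} describes the optimal trees, and Section~\ref{sec:pre} collects recursions and estimates. Theorem~\ref{thm:trees} is then proved by induction: we treat the local structure in Section~\ref{sec:local} and the global structure in Section~\ref{sec:global}. Section~\ref{sec:cycles} deals with cycles. The theorem of Heuberger and Wagner is used, not reproved; it disposes of trees in which every maximal matching is maximum. Forks, chains, the two types of rooted trees and the techniques of changing roots and exchanging subtrees are adapted from \cite{HW}. Bounding normalised vectors of counts by polytopes is the idea underlying \cite{Rote,Ros}. The numerical inequalities below need only a pocket calculator.

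\section{Trees: description of the optimal trees}\label{sec:desc}

We call a tree \emph{optimal} if it maximises $\Psi$ among the trees of its order.

\begin{definition}
For rooted trees $R_1,\dots,R_d$, let $[R_1,\dots,R_d]$ be obtained by joining a new root to their roots, and put $\an{R_1,\dots,R_d}=[[R_1,\dots,R_d]]$. Let $L$ be the tree of order $1$, and set
\[
F=\an{L,L},\qquad CR=\an{L,F,R},\qquad DR=\an{L,L,R},\qquad L_k=C^kL,\qquad F_k=C^kF.
\]
The same symbols denote the underlying unrooted trees.
\end{definition}

For $k\ge0$, define $T_n^*$ as follows:
\[
\begin{array}{l|l|l}
n&T_n^*&\\\hline
7k+1&L_k&\\
7k+4&F_k&\\
7k+7&[L,L,F_k]&\\
7k+5&[L,L_{k_0},L_{k_1},L_{k_2}]&k_j=\fl{(k+j)/3}\\
7k+9&[L,L_{k_1},L_{k_3},C^{k_0}\an{L,L_{k_2},L_{k_4}}]&\text{see below}\\
7k+17&[F_{k_0},F_{k_1},F_{k_2},F_{k_3}]&k_j=\fl{(k+j)/4}\\
7k+27&[F_{k_1},F_{k_3},F_{k_5},C^{k_0}\an{F_{k_2},F_{k_4},F_{k_6}}]&k_j=\fl{(k+j)/7}
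\end{array}
\]
For $n=7k+9$, take $k_j=\fl{(k+j)/5}$ if $k\le3$. If $k\ge4$, take $k_0=\fl{(k-4)/5}$ and $k_j=\fl{(k+1+j)/5}$ for $j\ge1$. Finally, $T_2^*$, $T_3^*$ and $T_6^*$ are stars, $T_{10}^*=[L,F,F]$, $T_{13}^*=D^3L$ and $T_{20}^*=[L,L,D^4L]$.

\begin{theorem}[Heuberger and Wagner \cite{HW}]\label{thm:HW}
The tree $T_n^*$ maximises $m$ among the trees of order $n$. The only other maximisers are $[L,L,\an{L}]$ for $n=6$ and $[F,F,F,C\an{F,F,F}]$ for $n=34$. Moreover, $m(T_n^*)\sim c_{n\bmod7}\,\alpha^n$.
\end{theorem}

For $n=7k+37$, we put $k_j=\fl{(k+j)/10}$ and
\begin{equation}\label{eq:U}
U_n=\bigl[F_{k_4},\,F_{k_7},\,C^{k_0}\an{F_{k_2},F_{k_5},F_{k_8}},\,C^{k_1}\an{F_{k_3},F_{k_6},F_{k_9}}\bigr].
\end{equation}
Let $T_n=U_n$ if $n\equiv2\pmod7$ and $n\ge65$, and $T_n=T_n^*$ otherwise. We write $f(n)=\Psi(T_n)$. Our task is to show that $T_n$ is the only optimal tree for $n\ne6$. For $n\le5$ this is seen by inspection. For $n=6$, the optimal trees are the star, $[L,L,\an L]$ and $[L,L,[L,L]]$, each with five maximal matchings.

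\section{Trees: preliminaries}\label{sec:pre}

\subsection{Rooted trees}
For an edge $uv$ of a tree $T$, the components of $T-uv$, rooted at $u$ and $v$, are \emph{complementary branches} of $T$. The one rooted at $u$ is a \emph{branch at $v$}.

For a rooted tree $R$ with root $r$, let $\Psi_0(R)=\Psi(R-r)$, where $\Psi(\emptyset)=1$, and let $\Psi_1(R)$ count the maximal matchings of $R$ that cover $r$. Put
\[
x(R)=\Psi_0(R)/\Psi(R),\qquad z(R)=\Psi_1(R)/\Psi(R).
\]
Thus $x(L)=1$ and $z(L)=0$. Given a list $R_1,\dots,R_d$, we always write $x_i=x(R_i)$, $z_i=z(R_i)$ and
\[
\Pi=\prod\Psi(R_i),\qquad S=\sum x_i,\qquad P=\prod z_i .
\]
In a maximal matching, the root is either matched to a child, or it is uncovered and all its children are covered. This gives the standard recursion (cf.\ \cite{SLD})
\begin{align}
\Psi_0&=\Pi,&\Psi_1&=\Pi S,&\Psi&=\Pi(S+P)&&\text{for }[R_1,\dots,R_d],\label{eq:rec}\\
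\Psi&=\Pi(S+1),&x&=\frac{S+P}{S+1},&z&=\frac1{S+1}&&\text{for }\an{R_1,\dots,R_d}.\label{eq:recA}
\end{align}
If $R$ and $E$ are complementary branches of $T$, then
\begin{equation}\label{eq:join}
\Psi(T)=\Psi(R)\Psi(E)+\Psi_0(R)\Psi_0(E)-\bigl(\Psi(R)-\Psi_1(R)\bigr)\bigl(\Psi(E)-\Psi_1(E)\bigr).
\end{equation}

Call a tree \emph{leafy} if every vertex in one of its two colour classes is adjacent to a leaf. Every maximal matching covers this class, so $\Psi=m$ for leafy trees. The trees $T_n^*$ with $n\not\equiv3,6\pmod7$ are leafy.

\begin{definition}
The rooted trees of \emph{type A} are $L$ and the trees $[B]$ with $B$ of type B. Those of \emph{type B} are $[L,L]$ and the trees $[A_1,A_2,A_3]$, where the $A_i$ are of type A and not all equal to $L$. A rooted tree is \emph{regular} if it is of one of these types. An unrooted tree is \emph{regular} if it has complementary branches $A\ne L$ of type A and $B$ of type B.
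\end{definition}

These types are narrower than those in \cite{HW}. In a regular tree, one colour class consists of all vertices of degree at most $2$. A vertex of the other class either has degree $3$ and two adjacent leaves, or has degree $4$ and at most two adjacent leaves. Hence every branch whose complement is not $L$ is regular. We call the vertices of degree $4$ \emph{nodes}, and a node with no adjacent leaf a \emph{hub}. Every branch at a node is of type A, and it contains a node unless it is $L$ or $F$.

\begin{lemma}\label{lem:basic}
Let $A=\an{A_1,\dots,A_d}$ be of type A. Then $2\le S\le2.733$, $P\le1/27$ and
\[
2/3\le x(A)\le0.733,\qquad1-x(A)\le z(A)\le1/3,
\]
with $x(A)=2/3$ only for $A=F$. If $d=3$ and some $A_i$ is $L$, then $x(A)\ge0.7$ and $z(A)\le0.3$. If no $A_i$ is $L$, then $S\le2.2$ and $x(A)<0.7$.
\end{lemma}
\begin{proof}
Use induction and \eqref{eq:recA}. For $A=F$ we have $S=2$ and $P=0$. If $d=3$ and some $A_i$ is $L$, then $P=0$ and $7/3\le S\le2.733$. Otherwise $0<P\le1/27$ and $2\le S\le2.2$.
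\end{proof}

\subsection{Chains}
We use the constants
\[
\rho=\frac{\lambda-8}3\approx0.7032574,\qquad\zeta=1-\rho\approx0.2967426,\qquad\kappa=\rho+\frac53\approx2.3699241 .
\]
They satisfy $\lambda=3(\kappa+1)=3/\zeta$, $3\rho\kappa=5$ and $\rho=\kappa/(\kappa+1)$. Put
\[
\delta(A)=\rho-x(A),\qquad\eps(A)=z(A)-\zeta,\qquad\Delta_k=\delta(F_k).
\]
For a rooted tree $A$ with $x=x(A)$, formula \eqref{eq:recA} gives
\begin{gather}
\Psi(CA)=(8+3x)\Psi(A),\qquad x(CA)=1-z(CA)=\frac{5+3x}{8+3x},\label{eq:C1}\\
\delta(CA)=\frac{9\,\delta(A)}{\lambda(8+3x)},\qquad\kappa+x(CA)=\frac{\lambda(\kappa+x)}{8+3x}.\label{eq:C2}
\end{gather}
In particular, $\Delta_0\approx0.0365907$ and $0<\Delta_{k+1}<0.09\Delta_k$.

Suppose that $A$ is a branch at a vertex of some tree, and let $S$ and $P$ refer to the other branches at this vertex. By \eqref{eq:rec} and \eqref{eq:C1}, replacing $A$ by $CA$ multiplies the number of maximal matchings of the tree by $\lambda+\Gamma$, where
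\begin{equation}\label{eq:gain}
\Gamma=\frac{3(\kappa-S)\,\delta(A)-\lambda P\,\eps(A)}{S+x(A)+Pz(A)} .
\end{equation}
We call $\Gamma$ the \emph{gain} of this replacement, which adds seven vertices.

\subsection{Hubs}
By Lemma~\ref{lem:basic}, a tree $A\ne L$ of type A satisfies $\delta(A)\le\eps(A)\le\Delta_0$. We call it \emph{tame} if also $0<\eps(A)\le\frac53\delta(A)$. The tree $F$ is tame. By \eqref{eq:recA}, a tree $\an{L,A_1,A_2}$ of type A is tame if $1+x_1+x_2<\kappa$. In particular, $CA$ is tame if $A$ is.

\begin{lemma}\label{lem:tame}
Let $A_1,A_2,A_3$ be tame. Then $H=\an{A_1,A_2,A_3}$ is tame, and
\begin{align}
2+\tau/27&\le S+\tau P\le3\rho+\tau\zeta^3&&(0\le\tau\le5.4),\label{eq:SP}\\
(0.448-0.679t)\Delta_0&\le\delta(H)-t\eps(H)\le(0.663-t)\Delta_0&&(0\le t\le1/3),\label{eq:H}\\
0.445\Delta_k&\le\delta(C^kH)\le0.663\Delta_k&&(k\ge0).\label{eq:CH}
\end{align}
\end{lemma}
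\begin{proof}
Every tame tree satisfies
\begin{equation}\label{eq:xt}
2/3+t/3\le x+tz\le\rho+t\zeta\qquad(0\le t\le0.6).
\end{equation}
As a function of $(x_1,z_1)$, the sum $S+\tau P$ is $x_1+\tau z_2z_3z_1$ plus a constant, and $\tau z_2z_3\le0.6$. Replacing the three pairs in turn by $(2/3,1/3)$ or by $(\rho,\zeta)$ proves \eqref{eq:SP}. Hence
\[
0.1187S+P\le0.1187(S+5.4P)+0.36P<0.2813 .
\]
By \eqref{eq:recA}, this says that $x(H)+0.6z(H)<0.8813<\rho+0.6\zeta$. Also $z(H)\ge1/3.2>\zeta$, so $H$ is tame.

Next, $x(H)+tz(H)=(S+P+t)/(S+1)$. For $t\le1/3$, let $y$ be the value of this fraction at $(S,P)=(2,1/27)$ or at $(3\rho,\zeta^3)$; then $y<0.8$. Comparing the fraction with $y$ amounts to comparing $S+P/(1-y)$ with its value at that point. By \eqref{eq:SP}, the fraction therefore lies between these two values. The corresponding pairs $(\delta,\eps)/\Delta_0$ are $(0.6626\ldots,1)$ and $(0.4487\ldots,0.6784\ldots)$, which gives \eqref{eq:H} and $x(H)<0.687$.

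Since $x(C^kH)\ge x(F_k)$, the quotient $\delta(C^kH)/\Delta_k$ does not increase with $k$, by \eqref{eq:C2}. On the other hand, $C$ multiplies $\delta/(\kappa+x)$ by a constant. So this quotient is at least $0.448(\kappa+2/3)/(\kappa+0.687)>0.445$.
\end{proof}

The next lemma shows that each hub costs a factor
\begin{equation}\label{eq:theta}
\theta=\frac{(\lambda-1)^2\,(4\kappa+\zeta^3)}{\alpha^{10}\,(\kappa+\rho)^3}\approx0.997460 .
\end{equation}

\begin{lemma}\label{lem:weight}
Let $T$ be a regular tree of order $n$ with $\nu\ge1$ nodes, of which $h$ are hubs. Suppose that no node is adjacent to two leaves, and that all branches at nodes, other than $L$, are tame. Then $n=7+7\nu+3h$ and $\Psi(T)\le c_0\theta^h\alpha^n$.
\end{lemma}
\begin{proof}
Put $W(A)=\Psi(A)(\kappa+x(A))\alpha^{4-|A|}/(\lambda-1)$, so that $W(F)=1$. For tame $A_i$, \eqref{eq:recA} yields
\begin{align}
\frac{W(\an{L,A_1,A_2})}{W(A_1)W(A_2)}&=1-\frac{(x_1-2/3)(x_2-2/3)}{(\kappa+x_1)(\kappa+x_2)}\le1,\label{eq:W1}\\
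\frac{W(\an{A_1,A_2,A_3})}{W(A_1)W(A_2)W(A_3)}&=\frac{(\lambda-1)^2}{\alpha^{10}}\cdot\frac{\kappa+(\kappa+1)S+P}{(\kappa+x_1)(\kappa+x_2)(\kappa+x_3)}\le\theta.\label{eq:W2}
\end{align}
To see the last inequality, start with all pairs $(x_i,z_i)$ equal to $(\rho,\zeta)$, where equality holds, and move them one at a time to their true values $(\rho-\delta,\zeta+\eps)$. The numerator $\kappa+(\kappa+1)S+P$ is less than $9.52$ and drops by at least $(\kappa+1)\delta-\eps/9>3.18\delta$. Its relative decrease thus exceeds $\delta/3$, whereas that of the denominator is $\delta/(\kappa+\rho)<\delta/3$.

Some node has at least three branches in $\{L,F\}$, hence at least two branches $F$. Using one of these, write $T=[L,L,A]$. Then $A$ is $CA_1$ or $\an{A_1,A_2,A_3}$ with tame $A_i$, so $x(A)<\rho$. By induction, $|A|=4+7\nu+3h$ and $W(A)\le\theta^h$. Therefore
\begin{equation}\label{eq:W3}
\frac{\Psi(T)}{\alpha^n}=W(A)\,\frac{\lambda-1}{\lambda}\cdot\frac{2+x(A)}{\kappa+x(A)}\le\theta^h\,\frac{\lambda-1}{\lambda}\cdot\frac{2+\rho}{\kappa+\rho}=c_0\theta^h .
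\end{equation}
The constant is identified as $c_0$ by applying the first equality to $[L,L,F_k]$ with $k\to\infty$.
\end{proof}

\begin{definition}
A \emph{hub tree} is a regular tree with one, two or three hubs in which every other node has exactly one branch $L$ and at least one branch $F$. A branch at a hub is then either $F_k$, an \emph{arm} of length $k$, or $C^kH$ with $H$ as in Lemma~\ref{lem:tame}. In the latter case the hub is joined to another hub by a \emph{link} of length $k$. Arms and links are called \emph{chains}. The \emph{rank} of a chain of length $k$ is $2k$ for an arm and $2k+1$ for a link. Its \emph{gain} is the gain \eqref{eq:gain} of increasing its length by one.
\end{definition}

Hub trees satisfy the hypotheses of Lemma~\ref{lem:weight}. The trees $T^*_{7k+17}$, $T^*_{7k+27}$ and $U_{7k+37}$ are hub trees with one, two and three hubs respectively.

\begin{lemma}\label{lem:rank}
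In a hub tree, all chains have positive gain, and a chain of smaller rank has strictly larger gain.
\end{lemma}
\begin{proof}
Consider a branch $A$ at a hub, and put
\begin{equation}\label{eq:Phi}
\Phi=\frac{3(\kappa-S)-\lambda P}{S+x(A)+Pz(A)}
\end{equation}
in the notation of \eqref{eq:gain}. By \eqref{eq:SP} and \eqref{eq:xt}, the numerator lies in $[0.51628,0.73534]$ and the denominator in $[2.679,2.8208]$. Hence
\begin{equation}\label{eq:Phibound}
0.183\le\Phi\le0.2745 .
\end{equation}
An arm of length $k$ has gain $\Phi\Delta_k$. A link of length $k$ has gain at most $\Phi\delta(A)<0.182\Delta_k$ by \eqref{eq:CH}. By tameness and \eqref{eq:SP}, the numerator of its gain is at least
\[
3\delta(A)\bigl(\kappa-(S+5.4P)-0.22P\bigr)>0.33\,\delta(A).
\]
So its gain exceeds $0.05\Delta_k$, which is greater than $0.2745\Delta_{k+1}$.
\end{proof}

\subsection{The numbers $f(n)$}
The values in Table~\ref{tab:f} follow from \eqref{eq:rec}. Let $X=\{9,10,12,13,16,20\}$.

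\begin{table}[htbp]
\[
\begin{array}{c|ccccccccc}
n&1&2&3&4&5&6&7&8&9\\
f(n)&1&1&2&3&4&5&8&11&15\\
f(n)/\alpha^n&.7186&.5163&.7420&.7998&.7663&.6883&.7913&.7818&.7661\\\hline
n&10&11&12&13&14&15&16&17&18\\
f(n)&21&30&41&56&81&112&153&217&303\\
f(n)/\alpha^n&.7707&.7911&.7769&.7625&.7925&.7874&.7729&.7877&.7904\\\hline
n&19&20&21&22&23&26&27&30\\
f(n)&418&571&819&1133&1560&4235&5886&15807\\
f(n)/\alpha^n&.7835&.7690&.7926&.7879&.7795&.7852&.7841&.7813
\end{array}
\]
\caption{Small values of $f(n)$; the quotients are rounded.}\label{tab:f}
\end{table}

\begin{lemma}\label{lem:f}
We have $f(n)\sim c'_{n\bmod7}\,\alpha^n$, and the following hold.
\begin{enumerate}
\item $\Psi(U_n)<\Psi(T_n^*)$ for $n\le58$, and $\Psi(U_n)>\Psi(T_n^*)$ for $n\ge65$.
\item $f(n)\le c_0\alpha^n$ for $n\ne4$, and $f(4)<0.8\alpha^4$.
\item For $n\ge7$, the quotient $f(n)/\alpha^n$ exceeds $0.762$. It exceeds $0.779$ if also $n\notin X$, it exceeds $0.781$ if $n\ge24$, and it exceeds $0.785$ if $n\ge24$ and $n\equiv1,4,5\pmod7$.
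\item $m(T_n^*)>0.76\alpha^n$ for $n=5$ and for $n\ge7$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each of the eight families of Section~\ref{sec:desc}, the passage from $k$ to $k+1$ inserts one $C$. By \eqref{eq:C1}, $\Psi/\alpha^n$ decreases along $F_k$ and increases along $L_k$. It increases in the other families, because the gains are positive. Indeed, for $n=7k+7$ we have $P=0$, $S<\kappa$ and $\delta>0$. For $n=7k+5$ and $n=7k+9$ we have $P=0$, $S>\kappa$ and $\delta<0$. For the hub trees, Lemma~\ref{lem:rank} applies. The limits for the leafy families are given by Theorem~\ref{thm:HW}. For the hub trees they are $c_0\theta^h$, since \eqref{eq:W1}--\eqref{eq:W3} become equalities as all chain lengths tend to infinity.

Formula \eqref{eq:rec} gives
\[
\begin{array}{c|cccc}
n&37&44&51&58\\\hline
\Psi(T_n^*)&160083&1618650&16366617&165479328\\
\Psi(U_n)&159651&1615545&16348068&165420063
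\end{array}
\]
and $\Psi(U_{65})=1673757270>0.7833\alpha^{65}>c_2\alpha^{65}$. Together with the monotonicity and Table~\ref{tab:f}, this proves (1)--(3), and also (4) for $n\not\equiv3,6\pmod7$. For the two remaining classes in (4), compare $T_n^*$ with the leafy trees $[L,F,F_k]$ and $D^3L_k$. These families start with $T_{10}^*$ and $T_{13}^*$ and have positive gains by \eqref{eq:gain}.
\end{proof}

\section{Trees: local structure}\label{sec:local}

In this section and the next, we fix $n\ge7$ and assume that the optimal trees of smaller order are as claimed. Adding an edge to a graph never decreases $\Psi$, so every forest of order $1\le k<n$ has at most $f(k)$ maximal matchings. We suppose that \emph{$T$ is an optimal tree of order $n$ other than $T_n$} and derive a contradiction. Put $w=\Psi(T)/\alpha^n$. The lower bounds of Lemma~\ref{lem:f}(3) then apply to $w$.

Attaching one leaf, two leaves, $[L,L]$ or $F$ to the root of a rooted tree gives a tree with
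\begin{equation}\label{eq:attach}
\Psi_0+\Psi_1,\qquad2\Psi_0+\Psi_1,\qquad2\Psi+\Psi_0\qquad\text{or}\qquad\Psi+2\Psi_0+2\Psi_1
\end{equation}
maximal matchings respectively. The induction hypothesis thus yields linear inequalities for the branches of $T$.

\begin{lemma}\label{lem:small}
Neither $[L]$ nor $[F]$ is a branch of $T$, and no vertex of $T$ is adjacent to three leaves.
\end{lemma}
\begin{proof}
If $[L]$ is a branch with complement $E$, then $\Psi(T)=\Psi(E)+\Psi_0(E)$. For $[F]$, we obtain $\Psi(T)=(2\Psi(E)+\Psi_0(E))+(2\Psi_0(E)+\Psi_1(E))$. In both cases $\Psi(T)\le f(n-2)+f(n-3)<0.71\alpha^n$, a contradiction.

Suppose that $v$ is adjacent to three leaves, and let $u$ be one of them. Then
\[
f(n)\le\Psi(T)=\Psi(T-u)+\Psi(T-v)\le f(n-1)+f(n-4).
\]
For $n\ge24$, the right side is at most $c_0(\alpha^{-1}+\alpha^{-4})\alpha^n<0.781\alpha^n$, which is impossible. For $7\le n\le23$, Table~\ref{tab:f} shows that it is at most $f(n)$, with equality only for $n\in\{8,9,12,13,16,20\}$. In these cases $T-u$ is optimal, so it is the leafy tree $T_{n-1}$. Hence $T$ is leafy, and Theorem~\ref{thm:HW} gives $T=T_n^*=T_n$, a contradiction.
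\end{proof}

In particular, the only possible branches of order at most $4$ are $L$, $[L,L]$ and $F$.

\begin{proposition}\label{prop:regular}
The tree $T$ is regular.
\end{proposition}
\begin{proof}
It suffices to show that every branch whose complement is not $L$ is regular. To see this, take complementary branches, neither of which is $L$. If both are of type A, say $[B]$ and $A$, then the complement $[A]$ of $B$ is irregular. If both are of type B, then they are $[A_1,A_2,A_3]$ with $A_1\neq L$ and $B$, say, because $n\ge7$. Now the complement $[A_2,A_3,B]$ of $A_1$ is irregular. So their types differ, as required.

Suppose therefore that $R=[R_1,\dots,R_d]$ is a smallest irregular branch with complement $E\ne L$. Then all $R_i$ are regular, $|E|\ge3$ and $|R|\ge5$. For a branch $Q$, write
\[
(p,q,a)=\alpha^{-|Q|}\bigl(\Psi(Q),\Psi_0(Q),\Psi_1(Q)\bigr).
\]
By Lemma~\ref{lem:small}, deleting the root of a branch never leaves $K_{1,3}$. Hence Lemma~\ref{lem:f}(2) and \eqref{eq:attach} show that $E$ and all $R_i\ne L$ satisfy
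\begin{equation}\label{eq:con1}
p\le0.8,\qquad q\le0.5696,\qquad2p+q\le2.1364,
\end{equation}
with $p\le0.7927$ unless the branch is $F$. Likewise, $E$ satisfies
\begin{equation}\label{eq:con2}
q+a\le1.1134,\qquad2q+a\le1.5351,\qquad p+2q+2a\le2.9731,
\end{equation}
and so do all $R_i\ne L$ if $d\ge2$. For a tree of type B, we also have $q\le p/2$ and $a\ge54p/55$, by \eqref{eq:rec} and Lemma~\ref{lem:basic}.

Let $S$ and $P$ refer to $R_1,\dots,R_d$, let $(p_i,q_i)$ belong to $R_i$, and put $(p_0,q_0)=(p(E),q(E)+Pa(E))$. By \eqref{eq:rec},
\begin{equation}\label{eq:w}
w=\frac1\alpha\,p_0p_1\cdots p_d\Bigl(\frac{q_0}{p_0}+\dots+\frac{q_d}{p_d}\Bigr).
\end{equation}
The inequalities above show that each pair $(p_i,q_i)$ is bounded coordinatewise by a convex combination of the \emph{corners} listed below. For $P\le P_0\le1/2$, we use $q_0\le(1-2P_0)q(E)+1.5351P_0$.
\[
\begin{array}{l|l|c}
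\text{pair}&\text{corners }(p,q)&p\alpha^{q/p}\le\\\hline
R_i=L&(1/\alpha,1/\alpha)&1\\
R_i\ne L\text{ of type A; }E\text{ if }P=0&(0.8,0.5364),\ (0.7834,0.5696)&1\\
R_i\text{ of type B, }d\ge2&(0.7927,0.312),\ (0.7501,0.3751)&0.903\\
E\text{ if }P\le1/9&(0.8,0.5878),\ (0.7834,0.6136)&1.02\\
E\text{ if }P\le1/3&(0.8,0.7016)&1.07\\
E\text{ in general}&(0.8,1.0866),\ (0.7463,1.1134)&1.26
\end{array}
\]
The expression \eqref{eq:w} is linear and increasing in each pair. So $w$ is at most its largest value over all choices of corners. Since $R$ is irregular, one of the following cases occurs.

\emph{Case 1: $d=1$.} Then $R_1\ne L$ is of type A, so $w\le0.8(0.5696+0.7016)/\alpha<0.74$, a contradiction.

\emph{Case 2: some $R_i$ is of type B, and either $d\ge3$ or some $R_j$ is $L$.} Every real $y$ satisfies $y\le\alpha^y/(e\ln\alpha)\le0.8\alpha^{y+1}$. So at the corners, \eqref{eq:w} is at most $0.8\prod p_i\alpha^{q_i/p_i}$. Either $P\le1/9$; or $P\le1/3$ and at least two $R_i$ are of type B; or at least three $R_i$ are of type B. Thus
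\[
w\le0.8\max\{0.903\cdot1.02,\ 0.903^2\cdot1.07,\ 0.903^3\cdot1.26\}<0.75,
\]
a contradiction.

\emph{Case 3: $d=2$, and Case 2 does not apply.} Evaluating \eqref{eq:w} at the corners gives the following bounds, where A stands for type A other than $L$:
\[
\begin{array}{c|cccc}
R_1,R_2&\mathrm{A,B}&L,\mathrm A&\mathrm{A,A}&\mathrm{B,B}\\\hline
w\le&0.714&0.778&0.773&0.775
\end{array}
\]
The first possibility is excluded, and the others force $n\in X$. Let $|R_1|\le|R_2|$. The branch $[R_1,E]$ is irregular and has complement $R_2\ne L$, so $|E|\ge|R_2|$ by minimality. Thus $1+|R_1|+2|R_2|\le n\le20$. The regular rooted trees of order at most $9$ are $L$, $[L,L]$, $F$, $[L,L,F]$ and $L_1$. This rules out $n=9$ and leaves five possibilities for $R$. For these, \eqref{eq:rec} and \eqref{eq:attach} give:
\[
\begin{array}{l|l|ccccc}
R&\Psi(T)\le&n=10&12&13&16&20\\\hline
{[L,F]}&\frac52f(n-3)+\frac12f(n-7)&21&39.5&55&147.5&570.5\\
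{[L,L_1]}&19f(n-10)+11f(n-11)&&&&&564\\
{[F,F]}&12f(n-9)+7f(n-10)+f(n-7)&&&55&146&563\\
{[[L,L],[L,L]]}&4f(n-7)+4f(n-6)&20&36&52&144&548\\
{[[L,L],[L,L,F]]}&14f(n-11)+16f(n-10)&&&&&546
\end{array}
\]
Every entry is less than $f(n)$, except the entry $21$. In that case $|E|=4$, so $T=[L,F,F]=T_{10}$, a contradiction.

\emph{Case 4: $d\ge4$, and all $R_i$ are of type A.} Some $R_i$ is not $L$ and hence contains a branch $[L,L]$, with root $u$, say. Let $A$ be the complement of this branch in the tree $R$. Then $\Psi(R)=(2+x(A))\Psi(A)$, and $x(A)<1$ by \eqref{eq:recA}. If we attach $E$ to $u$ instead of the root of $R$, we obtain a tree with $\Psi(R)\Psi(E)+\Psi(A)\Psi_0(E)$ maximal matchings. Comparison with \eqref{eq:join} shows that $\Psi_0(R)\ge\Psi(A)$, that is,
\begin{equation}\label{eq:reroot}
S+P\le2+x(A)<3 .
\end{equation}
Hence $d=4$ and no $R_i$ is $L$. The unrooted tree $R$ is therefore regular, and $x(A)\le0.733$. If no $R_i$ is $F$, then $n>20$, and \eqref{eq:con1} gives the contradiction
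\[
w\le0.7927^4\bigl(2.733\,p(E)+q(E)\bigr)/\alpha<0.773 .
\]
So let $R_1=F$ and choose $u$ in $R_1$. With $s=x_2+x_3+x_4\ge2$ and $\pi=z_2z_3z_4$, inequality \eqref{eq:reroot} reads
\[
s+\frac23+\frac\pi3\le2+\frac{s+\pi}{s+1}.
\]
This forces $s=2$. Thus $R=[F,F,F,F]$ and $\Psi_0(R)=\Psi(A)$. Since $\Psi(R)>\Psi_1(R)$, the comparison with \eqref{eq:join} now shows that $a(E)=p(E)$. Then $3p(E)+2q(E)\le2.9731$, and $w=(217p(E)+81q(E))/\alpha^{17}<0.72$, a final contradiction.
\end{proof}

\section{Trees: global structure}\label{sec:global}

If $T$ has no hub, then it is leafy, and
\[
f(n)\le\Psi(T)=m(T)\le m(T_n^*)\le\Psi(T_n^*)\le f(n).
\]
Theorem~\ref{thm:HW} then gives $T=T_n^*$, as the second maximiser of order $34$ has hubs, and Lemma~\ref{lem:f}(1) gives $T_n^*=T_n$. We conclude that $T$ has a hub.

\subsection{Reduction to hub trees}

\begin{lemma}\label{lem:double}
No node of $T$ is adjacent to two leaves.
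\end{lemma}
\begin{proof}
Otherwise, choose such a node $u$ and a hub $v$ at minimum distance. Every node between them is adjacent to exactly one leaf. Let the branches off this path be $L,L,A_0$ at $u$ and $A_1,A_2,A_3$ at $v$. Put $s=2+x_0$ and $s'=x_1+x_2+x_3$, and let $A$ be the branch at $v$ that contains $u$.

Regard the branches off the path at $u$ and $v$ as variable, with at least one leaf at $u$. By \eqref{eq:recA}, $\Psi(A)$ and $\Psi_0(A)$ equal $s+\beta$ and $\beta's+\gamma$ times a common factor, where $\beta,\beta',\gamma$ depend only on the part of $T$ between $u$ and $v$. Up to a factor that does not change when the six branches are permuted, $\Psi(T)$ is therefore
\begin{equation}\label{eq:bil}
ss'+\beta s'+\beta's+\gamma+(s+\beta)\,z(A)\,z_1z_2z_3 .
\end{equation}
If no node lies between $u$ and $v$, then $\beta=\beta'=1$. Otherwise $\beta'=\lim_{s\to\infty}x(A)$ is the value of $x$ for the tree obtained from $A$ by replacing the branch $\an{L,L,A_0}$ that contains $u$ by $L$. So $0.7\le\beta'\le0.733$ by Lemma~\ref{lem:basic}. The first four terms of \eqref{eq:bil} count the maximal matchings that cover both $u$ and $v$. This description is symmetric in $u$ and $v$, so the same bounds hold for $\beta$. In both cases $|\beta-\beta'|\le0.033$ and $\beta\le1$.

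Now exchange one leaf at $u$ with $A_1$. The first four terms increase by
\[
(1-x_1)(1+x_0-x_2-x_3+\beta-\beta')\ge0.267\,(5/3-1.466-0.033)>0.044 .
\]
The last term disappears, but it was at most $3.733\cdot0.3/27<0.042$. This contradicts the optimality of $T$.
\end{proof}

A \emph{junction} is a node with a branch $L$ but no branch $F$.

\begin{lemma}\label{lem:junction}
Let $v$ be a junction of $T$ with branches $L,A_1,A_2,A_3$. Then each $A_i$ contains a hub, no hub of $T$ has a branch $F$, and $1+x_i+x_j<\kappa$ for $i\ne j$.
\end{lemma}
\begin{proof}
Let $T'$ be the regular tree obtained by replacing $A_3$ by $F$. Consider a branch $F$ at any node $u$ of $T'$, and let $S_u$ and $P_u$ refer to the other three branches at $u$ in $T'$. Replacing this $F$ by $A_3$ gives a tree of order $n$. Since $z_3\ge1-x_3$, it multiplies $\Psi(T')$ by
\[
\frac{\Psi(A_3)}3\cdot\frac{S_u+x_3+P_uz_3}{S_u+2/3+P_u/3}\ge\frac{\Psi(A_3)}3\Bigl(1+\frac{(x_3-2/3)(1-P_u)}{S_u+2/3+P_u/3}\Bigr).
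\]
For $u=v$ we recover $T$, and equality holds. As $x_3>2/3$, optimality implies
\begin{equation}\label{eq:graft}
S_v+\frac23\le\frac{S_u+2/3+P_u/3}{1-P_u},\qquad\text{where }S_v=1+x_1+x_2 .
\end{equation}
In particular, $S_v\le S_u$ if $u$ is not a hub.

Suppose that some junction has a branch other than $L$ without hubs. Choose $v$ and such a branch $A_1$ with $|A_1|$ minimal. Then $A_1$ contains no junction, so $A_1=F_k$ with $k\ge1$. Its last node $u$ has the branches $L,F,F,C^kA_2$ in $T'$, whence
\[
S_v-S_u=\bigl(x(A_2)-x(F)\bigr)-\bigl(x(C^kA_2)-x(C^kF)\bigr).
\]
This is positive, because $x(A_2)>x(F)$ and the map $x\mapsto(5+3x)/(8+3x)$ is a contraction. This contradiction proves the first assertion.

Suppose that a hub $u$ has a branch $F$. We may label the branches at $v$ so that $u\notin A_3$. As $S_u\le2.2$ and $P_u\le1/27$, the right side of \eqref{eq:graft} is less than $3$. The left side exceeds $3$, which proves the second assertion.

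Finally, take a hub in $A_1$ farthest from $v$. By the first two assertions, its branches away from $v$ have the form $F_k$ with $k\ge1$. The last node $u$ of such a branch has the branches $L,F,F,C^{k-1}H$ in $T'$, where $x(H)<0.7<\rho$ by Lemma~\ref{lem:basic}. So $S_v\le S_u<5/3+\rho=\kappa$. The third assertion follows by symmetry.
\end{proof}

\begin{proposition}\label{prop:hub}
The tree $T$ is a hub tree.
\end{proposition}
\begin{proof}
Every branch $A\ne L$ at a node is tame, by induction on $|A|$. Indeed, this is clear for $F$. Otherwise, consider the first node of $A$. If it is a hub, use Lemma~\ref{lem:tame}. If it is a junction, use Lemma~\ref{lem:junction}. In the remaining case, $A=CA'$ with $A'$ tame.

Let $h$ be the number of hubs. Lemma~\ref{lem:weight} shows that $n\equiv3h\pmod7$, $n\ge7+10h$ and $w\le c_0\theta^h$. If $h\in\{4,5,6\}$, then $n\equiv5,1,4\pmod7$ respectively and $w\le c_0\theta^4<0.785$. If $h\ge7$, then $w<0.781$. Both contradict Lemma~\ref{lem:f}(3), so $h\le3$.

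Suppose that there is a junction, with branches $L,A_1,A_2,A_3$. By Lemma~\ref{lem:junction}, each $A_i$ contains exactly one hub and no junction, and has the form $C^j\an{F_a,F_b,F_c}$ with $a,b,c\ge1$. Hence $x_i\ge(2.1+\zeta^3)/3.1>0.6858$ and $1+x_1+x_2>\kappa$. This contradicts the same lemma.
\end{proof}

\subsection{The lengths of the chains}

\begin{proposition}\label{prop:lengths}
An optimal hub tree of order $n$ is $T_n^*$ if it has one or two hubs, and $U_n$ if it has three.
\end{proposition}
\begin{proof}
If we shorten a chain of an optimal hub tree by one, then this chain must have the largest gain in the resulting tree. By Lemma~\ref{lem:rank}, the ranks in the optimal tree therefore differ by at most $2$. So for some $k\ge0$, either all arms have length $k+1$ and all links have length $k$ or $k+1$, or all links have length $k$ and every arm is \emph{short} (length $k$) or \emph{long} (length $k+1$). In the first case, and also if there is only one hub, the tree is the one claimed. In the second case we have to locate the long arms.

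The gain of a short arm is $\Phi\Delta_k$, where $\Phi$ is given by \eqref{eq:Phi} with $A=F_k$ and depends on the other three branches at its hub. Write $\mathsf s$ for $F_k$, $\mathsf l$ for $F_{k+1}$, and $\mathsf h$ for any tree $C^kH$ as in Lemma~\ref{lem:tame}, possibly a different one at each occurrence. We claim that
\begin{equation}\label{eq:order}
\Phi(\mathsf{ssh})>\Phi(\mathsf{shh})>\Phi(\mathsf{slh})>\Phi(\mathsf{lhh})>\Phi(\mathsf{llh}).
\end{equation}
For two triples with data $(S,P,\Phi)$ and $(S',P',\Phi')$, we have $\Phi>\Phi'$ if and only if $S+\tau P<S'+\tau P'$, where
\[
\tau=\frac{\lambda+z(F_k)\Phi'}{3+\Phi'}<3.2
\]
by \eqref{eq:Phibound}. Consecutive triples in \eqref{eq:order} share an arm $A_3$. Put $t=\tau\zeta z_3<0.32$ and
\[
\omega(A)=\frac{\delta(A)-t\eps(A)}{(1-t)\Delta_k}.
\]
If $A_1,A_2$ are the other two members of either triple, then, up to a common additive constant,
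\[
S+\tau P=-(1-t)\Delta_k\bigl(\omega(A_1)+\omega(A_2)-\eta\bigr),\qquad\eta=\frac{\tau z_3\,\eps(A_1)\eps(A_2)}{(1-t)\Delta_k}.
\]
Since $0<\eps(A_i)\le\Delta_k\le\Delta_0$, we have $0<\eta<0.06$. Moreover, $\omega(\mathsf s)=1$, $\omega(\mathsf l)<0.09$ and $\omega_-\le\omega(\mathsf h)\le\omega_+$, where by \eqref{eq:CH} and \eqref{eq:H} we may take
\[
(\omega_-,\omega_+)=(0.445,0.663)\quad(k\ge1),\qquad(\omega_-,\omega_+)=\Bigl(\frac{0.448-0.679t}{1-t},\frac{0.663-t}{1-t}\Bigr)\quad(k=0).
\]
In both cases $2\omega_+-\omega_-<0.89$ and $2\omega_--\omega_+>0.17$. It follows that
\[
1+\omega_--0.06>2\omega_+\qquad\text{and}\qquad2\omega_--0.06>0.09+\omega_+ .
\]
The first of these gives the first and third inequalities of \eqref{eq:order}, and the second gives the other two.

Give a hub with $j$ long arms the label $2j+1$ if it has three arms, and $2j+2$ if it has two. If the hub has a short arm, then its label is the position of the corresponding triple in \eqref{eq:order}. Shortening a long arm lowers the label by $2$. So the argument of the first paragraph shows that the labels differ by at most $2$. (This is automatic if the hub with the larger label has no long arm, or if the other hub has no short arm.)

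With two hubs, the numbers of long arms thus differ by at most one. With three hubs, if the middle hub has $j$ long arms, then each outer hub has $j$ or $j+1$. Given the total number of long arms, these conditions determine the tree up to isomorphism, and it is $T_n^*$ or $U_n$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
By Propositions~\ref{prop:hub} and~\ref{prop:lengths}, the optimal tree $T$ is $T_n^*$ or $U_n$. Lemma~\ref{lem:f}(1) now forces $T=T_n$, contrary to our assumption. This completes the induction. The asymptotic formula is part of Lemma~\ref{lem:f}.
\end{proof}

\section{Graphs with cycles}\label{sec:cycles}

For a graph $G$, let $N(G)$ be the number of edges plus the number of components. Equivalently, $N(G)$ is the order plus the cyclomatic number, so deleting a vertex lowers $N$ by at least one. The quantity $w(G)=\Psi(G)/\alpha^{N(G)}$ is multiplicative over components.

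\begin{proposition}\label{prop:cycle}
If a connected graph $G\ne K_3$ contains a cycle, then $w(G)<0.76$.
\end{proposition}
\begin{proof}
We use induction on $N=N(G)$. By Theorem~\ref{thm:trees}, Lemma~\ref{lem:f}(2) and the induction hypothesis, every connected graph $G'$ with $N(G')<N$ satisfies $w(G')\le0.8$, and even $w(G')\le c_0$ unless $G'$ is $K_3$ or $K_{1,3}$. For every edge $uv$, we have
\begin{equation}\label{eq:del}
\Psi(G)\le\Psi(G-uv)+\Psi(G-u-v).
\end{equation}

Suppose first that some vertex $u$ is incident with three edges that are not bridges, and let $uv$ be one of them. Deleting $u$ lowers the cyclomatic number by at least two. Hence $G-u-v$ is a non-empty graph with $N(G-u-v)\le N-4$, and $G-uv$ is a connected graph other than $K_3$ that contains a cycle. By \eqref{eq:del},
\[
w(G)\le0.76/\alpha+0.8/\alpha^4<0.76 .
\]

Otherwise, fix a cycle $Z$. All other edges at its vertices are bridges. If an edge $uv$ of $Z$ satisfies $\deg u+\deg v\ge6$, then $G$ has at least five vertices and $G-u-v$ has at least three components. Thus
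\[
w(G)\le c_0/\alpha+0.8^3/\alpha^3<0.76 .
\]
Next let $G=Z$. The paths $P_\ell$ of orders $\ell=4,5,6$ have $2,3,4$ maximal matchings, and $\Psi(P_\ell)=\Psi(P_{\ell-2})+\Psi(P_{\ell-3})$. So $w(P_\ell)<0.6$ for $\ell\ge4$, and $w(G)\le0.6/\alpha+0.8/\alpha^3<0.73$.

In the remaining case, $Z$ contains a vertex $v$ of degree $3$ whose neighbours $u,u'$ on $Z$ have degree $2$. Let $H$ be the component of $G-v$ that contains $u$ and $u'$. Let $Q$ be the other component, rooted at the neighbour of $v$. Then $N=N(Q)+N(H)+2$. Define $\Psi_0(Q)$ and $\Psi_1(Q)$ as for trees, and let $M$ count the maximal matchings of $H$ that cover both $u$ and $u'$. Distinguishing the partner of $v$, if any, we obtain
\[
\Psi(G)=\Psi(Q)\bigl(\Psi(H-u)+\Psi(H-u')\bigr)+\Psi_0(Q)\Psi(H)+\Psi_1(Q)M .
\]
Put $(p,q,a)=\alpha^{-N(Q)}(\Psi(Q),\Psi_0(Q),\Psi_1(Q))$. The counts \eqref{eq:attach} are also valid for rooted graphs, so
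\[
p\le0.8,\qquad q+a\le0.8\alpha,\qquad2q+a\le0.8\alpha^2,
\]
and $q\le0.8/\alpha$ unless $Q=L$.

If $Z$ is a triangle, then $H=P_2$ and $w(G)=(2p+q+a)/\alpha^4<0.73$. If $H=P_4$, then $w(G)=(4p+2q+a)/\alpha^6<0.66$. In all other cases, $u$ and $u'$ are non-adjacent leaves of $H$. If they have a common neighbour in $H$, then $M=0$. If not, then deleting them and their neighbours from $H$ leaves a non-empty graph, so $M\le0.8\alpha^{N(H)-4}$. Therefore
\[
w(G)\le0.8\alpha^{-3}\bigl(2p+\alpha q+\alpha^{-3}a\bigr).
\]
For $Q=L$, the bracket is $2/\alpha+1<2.55$. Otherwise it equals
\[
2p+\alpha^{-3}(2q+a)+(\alpha-2\alpha^{-3})q\le1.6+0.575+0.374<2.55 .
\]
Hence $w(G)<0.757$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
For trees, apply Theorems~\ref{thm:HW} and~\ref{thm:trees}. For $G=K_3$, we have $n=4$ and equality in both bounds. Every other connected graph with $n-1$ edges has $n\ge5$ and satisfies $m(G)\le\Psi(G)<0.76\alpha^n$ by Proposition~\ref{prop:cycle}. For $n=6$, this gives $\Psi(G)\le5=m(T_6^*)=\Psi(T_6)$. For $n\ne6$, Lemma~\ref{lem:f}(4) gives
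\[
m(G)\le\Psi(G)<m(T_n^*)\le\Psi(T_n).\qedhere
\]
\end{proof}

\end{document}
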